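\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\dist}{dist}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\theenumi}{$(\roman{enumi})$}
\renewcommand{\labelenumi}{\theenumi}

\title{Degree, diameter and Heawood number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest order of a graph of maximum degree $\Delta$ and diameter $D$ that embeds in a given surface.

For planar graphs of odd diameter $D=2d+1$, we show that it is $(\frac92\Delta+O(1))(\Delta-1)^{d-1}$, uniformly in $d$. The same formula holds on every surface, with $\frac92$ replaced by a multiple of $\frac12$ that does not depend on $d$ and is within $1$ of the Heawood number.

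For even diameter we find the exact value on every surface, once $\Delta$ exceeds a threshold that depends on the surface alone.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple unless stated otherwise, and $\Delta\ge3$ and $d\ge1$ are integers. Given a surface $\Sigma$, let $N_\Sigma(\Delta,D)$ be the largest order of a graph that embeds in $\Sigma$ and has maximum degree at most $\Delta$ and diameter at most $D$. We omit the subscript when $\Sigma$ is the sphere. Determining these numbers is the {\em degree--diameter problem} for surfaces; see the survey~\cite{MiSi}. Put
\[
\tau_0=0\quad\text{and}\quad \tau_d=1+(\Delta-1)+\dots+(\Delta-1)^{d-1},
\]
so that a ball of radius $d$ in such a graph has at most $1+\Delta\tau_d$ vertices.

Planar graphs of even diameter are well understood. Hell and Seyffarth~\cite{HeSe93} proved that $N(\Delta,2)=\lfloor\frac32\Delta\rfloor+1$ for $\Delta\ge8$, and Tishchenko extended this as follows.

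\begin{thm}[\cite{Tis12}]\label{thm:Tis}
If $\Delta\ge 6(12d+1)$, then $N(\Delta,2d)=\lfloor\frac32\Delta\tau_d\rfloor+1$.
\end{thm}

\noindent
Odd diameter has been more resistant. In the 1990s, Fellows, Hell and Seyffarth~\cite{FHS95,FHS98} showed for each fixed $d$ that $N(\Delta,2d+1)$ is $O(\Delta^d)$ and at least $(\frac92-o(1))\Delta^d$. For diameter three their bounds were $\lfloor\frac92\Delta\rfloor-3$ and $8\Delta+12$. The leading coefficient in that case was recently found by Dailly, Darmon, Giocanti, Hilaire and Valicov, through a reduction to fractional matchings.

\begin{thm}[\cite{DDGHV25}]\label{thm:three}
$N(\Delta,3)=\frac92\Delta+O(1)$.
\end{thm}

\noindent
To our knowledge, the leading coefficient has remained open for every larger odd diameter. Our main result determines it.

\begin{thm}\label{thm:planar}
There is an absolute constant $C$ such that, for all $\Delta$ and $d$,
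\[
\left(\tfrac92\Delta-C\right)(\Delta-1)^{d-1}\le N(\Delta,2d+1)\le\left(\tfrac92\Delta+C\right)(\Delta-1)^{d-1}.
\]
\end{thm}

The problem has been posed for all surfaces. \v{S}iagiov\'a and Simanjuntak~\cite{SiSi04} asked for the existence and the value of
\begin{equation}\label{eq:limit}
\lim_{\Delta\to\infty}N_\Sigma(\Delta,D)/\Delta^{\lfloor D/2\rfloor}.
\end{equation}
Suppose $\Sigma$ has Euler genus $g$. Nevo, Pineda-Villavicencio and Wood~\cite{NPW16} bounded the upper limit by $O(g+1)$ for even $D$ and by $O(g^{3/2}+1)$ for odd $D$. For odd $D$, Feria-Pur\'on and Pineda-Villavicencio~\cite{FePi14} showed that the lower limit is at least $h(\Sigma)$, the order of a largest complete graph that embeds in $\Sigma$. By the Map Colour Theorem~\cite{Rin74}, $h(\Sigma)$ is the Heawood number $\lfloor\frac72+\sqrt{6g+1/4}\rfloor$, except that it is $6$ for the Klein bottle.

We approach~\eqref{eq:limit} with an idea from strong edge-colouring. To bound strong cliques in multigraphs with a forbidden minor, Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP22} read multiplicities as weights, and split the weight into pieces supported on disjoint odd cycles and edges. What remains is a question about minors of one small graph. We show that the degree--diameter problem reduces to the same small graphs.

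Two vertex sets {\em touch} if they intersect or are joined by an edge. A {\em frame} in a graph is a collection of pairwise disjoint odd cycles and single vertices such that every two of its elements touch. Here the {\em elements} are the single vertices and the edges of the cycles. The {\em weight} of a frame is the number of single vertices plus half the total length of the cycles. Let $\sigma(\Sigma)$ be the largest weight of a frame in a graph that embeds in $\Sigma$. It is a multiple of $\frac12$.

\begin{thm}\label{thm:odd}
For any surface $\Sigma$ there is a constant $C$ such that, for all $\Delta$ and $d$,
\[
\left|N_\Sigma(\Delta,2d+1)-\sigma(\Sigma)\Delta(\Delta-1)^{d-1}\right|\le C(\Delta-1)^{d-1}.
\]
\end{thm}

\noindent
Thus the limit~\eqref{eq:limit} exists and is the same for all odd $D\ge3$. The next result locates it, and together with Theorem~\ref{thm:odd} implies Theorem~\ref{thm:planar}.

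\begin{thm}\label{thm:sigma}
For any surface $\Sigma$ of Euler genus $g$,
\[
h(\Sigma)\le\sigma(\Sigma)<\tfrac72+\sqrt{6g+3}.
\]
If $\Sigma$ is the sphere, then $\sigma(\Sigma)=\frac92$.
\end{thm}

\noindent
The value for the sphere is not new: it follows from the main theorem of~\cite{CJKP22}, and a form of it underlies Theorem~\ref{thm:three}. We include a short proof. The general bounds give $\sigma=6$ for the projective plane, $\sigma=7$ for the torus, and $\sigma=h$ whenever $K_h$ triangulates $\Sigma$ with $h\ge6$. They always give $h\le\sigma\le h+1$, so the limit is $\sqrt{6g}+O(1)$. We have no closed formula valid for all $\Sigma$, but a frame has at most $2\sigma(\Sigma)$ vertices, so each value is a finite computation.

Even diameter behaves differently. Knor and \v{S}ir\'a\v{n}~\cite{KnSi97} proved that $N_\Sigma(\Delta,2)=N(\Delta,2)$ for large $\Delta$, and Miller and \v{S}ir\'a\v{n}~\cite{MiSi} asked if the surface is likewise irrelevant for larger diameters. This was refuted for odd diameter in~\cite{NPW16}. We confirm it for every even diameter.

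\begin{thm}\label{thm:even}
For any surface $\Sigma$ there exists $\Delta_0$ such that $N_\Sigma(\Delta,2d)=\lfloor\frac32\Delta\tau_d\rfloor+1$ for all $\Delta\ge\Delta_0$ and all $d$.
\end{thm}

\noindent
Since $\Delta_0$ does not depend on $d$, this goes beyond Theorem~\ref{thm:Tis} even for the sphere.

\subsection*{Outline of the paper}
In Section~\ref{sec:sunflowers} we group almost all balls of radius $d$ into sunflowers whose kernels have at most two vertices. Section~\ref{sec:lower} contains the constructions. In Section~\ref{sec:odd} we treat the kernels as weighted edges and apply the decomposition of~\cite{CJKP22}, which proves Theorem~\ref{thm:odd}. We prove Theorem~\ref{thm:sigma} in Section~\ref{sec:frames} and Theorem~\ref{thm:even} in Section~\ref{sec:even}.

\section{Sunflowers of balls}\label{sec:sunflowers}

From now on $\G$ is a minor-closed class of graphs with $K_{3,t}\notin\G$, for some $t\ge2$. By a theorem of Mader~\cite{Mad68}, there is a positive integer $\rho$ such that every $G\in\G$ has at most $\rho|V(G)|$ edges. By Euler's formula, the graphs that embed in a surface of Euler genus $g$ form such a class with $t=2g+3$. Havet, van den Heuvel, McDiarmid and Reed~\cite{HHMR} used the same hypothesis to pass from squares of graphs to line graphs of multigraphs.

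Write $B_r(x)$ for the set of vertices at distance at most $r$ from $x$. Our first lemma uses the sampling method of Clarkson and Shor~\cite{ClSh89}. A very similar argument for balls appears in~\cite{BCE21}.

\begin{lemma}\label{lem:sparse}
Let $G\in\G$, $Y\subseteq V(G)$, $r\ge0$ and $p\ge1$. Suppose that each vertex of $G$ lies in $B_r(y)$ for at most $p$ vertices $y\in Y$. Then at most $8\rho p|Y|$ pairs of vertices of $Y$ are at distance at most $2r+1$. Moreover, $Y$ contains at least $|Y|/(17\rho p)$ vertices at pairwise distance at least $2r+2$.
\end{lemma}

\begin{proof}
Form $Z\subseteq Y$ by keeping each vertex independently with probability $q=1/(4p)$. Assign every vertex in a component that meets $Z$ to its nearest member of $Z$, breaking ties by a fixed linear order. The resulting cells are connected, so at most $\rho|Z|$ pairs of cells are joined by an edge.

Let $x,y\in Y$ be distinct and at distance at most $2r+1$. Fix a shortest $x$--$y$ path and an edge $uv$ on it, with $u$ before $v$, such that $\dist(x,u)\le r$ and $\dist(v,y)\le r$. With probability at least $q^2(1-2pq)=q^2/2$, we have $Z\cap(B_r(u)\cup B_r(v))=\{x,y\}$. Suppose this happens, and let $z\in Z\setminus\{x,y\}$. A vertex of the path between $x$ and $u$ is strictly closer to $x$ than to $z$, as otherwise $\dist(z,u)\le r$. The same holds for $y$ on the rest of the path. So the path lies in the cells of $x$ and $y$, and these cells are joined by an edge.

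Taking expectations, the number of such pairs $x,y$ is at most $\rho q|Y|/(q^2/2)=8\rho p|Y|$. The last statement follows from Tur\'an's theorem, since $16\rho p+1\le17\rho p$.
\end{proof}

A {\em $d$-sunflower} in $G$ is a set $Z$ of at least two vertices, at pairwise distance at least $2d$, such that $B_d(x)\cap B_d(y)$ is the same set $A$ for all distinct $x,y\in Z$. We call $A$ the {\em kernel} and $B_d(x)\setminus A$ the {\em petal} of $x$. The petals are pairwise disjoint. By the triangle inequality, each vertex of $A$ is at distance exactly $d$ from each $x\in Z$. Hence the petal of $x$ is the ball of radius $d$ about $x$ in $G-A$. In particular, it is connected and contains a neighbour of every vertex of $A$.

The next lemma is in the spirit of the Erd\H{o}s--Rado sunflower lemma, and of uniform quasi-wideness (see~\cite{NeOs12}). It is important that the constant does not depend on $d$.

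\begin{lemma}\label{lem:partition}
For every $m\ge t$ there exists $C=C(\G,m)$ with the following property. If $G\in\G$ has maximum degree at most $\Delta$, then all but at most $C(\Delta-1)^{d-1}$ of its vertices can be partitioned into $d$-sunflowers of size $m$ whose kernels have size at most $2$.
\end{lemma}

\begin{proof}
Let $m_3=m$, let $m_i=17\rho m\cdot m_{i+1}$ for $i\in\{0,1,2\}$, and let $C=51\rho m_0$. Since we may remove sunflowers one at a time, it suffices to find one in any set of more than $C(\Delta-1)^{d-1}$ vertices. A ball of radius $d-1$ has at most $1+\Delta\tau_{d-1}\le3(\Delta-1)^{d-1}$ vertices. So by Lemma~\ref{lem:sparse} with $r=d-1$, the given set has a subset $Y$ of at least $m_0$ vertices at pairwise distance at least $2d$.

Take the largest $i\in\{0,1,2,3\}$ for which there is a set $A$ of $i$ vertices such that $Y'=\{x\in Y: A\subseteq B_d(x)\}$ has size at least $m_i$. Each vertex of $A$ is at distance exactly $d$ from each vertex of $Y'$. So the balls $B_{d-1}(x)$ with $x\in Y'$ are disjoint from each other and from $A$, and each contains a neighbour of every vertex of $A$. As $K_{3,t}\notin\G$, we have $i\le2$.

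The sets $B_d(x)\setminus A$ with $x\in Y'$ are balls of radius $d$ in $G-A$. By the maximality of $i$, each vertex lies in fewer than $m_{i+1}$ of them. By Lemma~\ref{lem:sparse} applied to $G-A$ with $r=d$, some $m$ of these balls are pairwise disjoint. Their centres form a $d$-sunflower with kernel $A$.
\end{proof}

Petals of different sunflowers may overlap. We can avoid this as long as we use only a bounded number of sunflowers.

\begin{lemma}\label{lem:petals}
Let $Z_1,\dots,Z_s$ be disjoint $d$-sunflowers in $G\in\G$, each of size at least $11\rho s^2$ and with a kernel of size at most $2$. Then there exist $x_1\in Z_1,\dots,x_s\in Z_s$ whose petals are disjoint from each other and from all $s$ kernels.
\end{lemma}

\begin{proof}
Let $S$ be the union of the kernels. At most $2s$ petals of each $Z_i$ meet $S$, so we can choose $Z_i'\subseteq Z_i$ of size $m'=9\rho s^2$ whose petals avoid $S$. These petals are balls of radius $d$ in $G-S$, and each vertex lies in at most $s$ of them. By Lemma~\ref{lem:sparse}, at most $8\rho s^2m'$ pairs of them intersect. If each $x_i\in Z_i'$ is chosen uniformly and independently, then the expected number of intersecting pairs of chosen petals is at most $8\rho s^2/m'<1$.
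\end{proof}

\section{Extremal and almost extremal graphs}\label{sec:lower}

Like the constructions in~\cite{FHS98,Tis12,FePi14}, ours attach trees, and trees glued in pairs, to a small graph. To attach a {\em branch of depth $a$} at a vertex $v$ is to join $v$ to the root of a new complete $(\Delta-1)$-ary tree with $a$ levels. This adds $\tau_a$ vertices, all within distance $a$ of $v$; nothing is added if $a=0$. For the next lemma, set $\tau_{-1}=-1$.

\begin{lemma}\label{lem:link}
Suppose that $a,b\ge0$, or that $a\ge1$ and $b=-1$. There is a graph $L(a,b)$ of maximum degree at most $\Delta$, with two {\em ends} $v,v'$ of degree at most $1$ and $\tau_a+\tau_b$ {\em inner} vertices, such that
\begin{enumerate}
\item\label{it:planar} $L(a,b)+vv'$ is planar;
\item\label{it:swap} some automorphism exchanges $v$ and $v'$;
\item\label{it:near} each inner vertex is within distance $a$ of $v$ or within distance $b$ of $v'$; and
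\item\label{it:short} if $b=-1$, then $\dist(v,v')\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\max\{a,b\}$. Let $L(0,0)$ consist of two isolated vertices. In all other cases, start with a path $vr_1\dots r_{a+b}v'$, which gives~\ref{it:short}. Put $\alpha_j=a-j$ for $j\le a$ and $\alpha_j=j-a-1$ for $j>a$. Then $0\le\alpha_j<\max\{a,b\}$, and $r_j$ is within distance $a-\alpha_j$ of $v$ or within distance $b-\alpha_j$ of $v'$.

Write $j'=a+b+1-j$. For each $j<j'$, add $\Delta-2$ copies of $L(\alpha_j,\alpha_{j'})$ with first end $r_j$ and second end $r_{j'}$. If $j=j'$, attach $\Delta-2$ branches of depth $\alpha_j$ at $r_j$. The pairs $r_jr_{j'}$ are nested along the path and are preserved by its reversal, so~\ref{it:planar} and~\ref{it:swap} follow by induction. Every inner vertex is within distance $\alpha_j$ of some $r_j$, which gives~\ref{it:near}. The number of inner vertices is
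\[
\sum_j\bigl(1+(\Delta-2)\tau_{\alpha_j}\bigr)=\sum_j(\Delta-1)^{\alpha_j}=\tau_a+\tau_b.\qedhere
\]
\end{proof}

\noindent
By~\ref{it:swap} and~\ref{it:near}, every inner vertex of $L(d,0)$ or $L(d,-1)$ is within distance $d$ of {\em both} ends. By~\ref{it:planar}, any number of copies can be drawn alongside an edge of an embedded graph.

\begin{prop}\label{prop:oddlower}
If some graph that embeds in $\Sigma$ has a frame of weight $W$, then $N_\Sigma(\Delta,2d+1)\ge W(\Delta-2W-1)(\Delta-1)^{d-1}$.
\end{prop}

\begin{proof}
We may assume that $\Delta\ge2W$. Take the subgraph induced by the vertices of the frame, of which there are at most $2W$, and let $b=\lfloor(\Delta-2W)/2\rfloor$. Draw $b$ copies of $L(d,0)$ alongside each edge of each cycle of the frame, and attach $2b$ branches of depth $d$ at each single vertex. The result embeds in $\Sigma$, has maximum degree at most $\Delta$, and has at least $2bW\tau_d$ vertices. For each vertex $x$, some element of the frame is contained in $B_d(x)$. Every two elements touch, so the diameter is at most $2d+1$.
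\end{proof}

The next bound is due to Tishchenko~\cite{Tis12}. We give a proof because we need it with no restriction on $d$ in terms of $\Delta$.

\begin{prop}\label{prop:evenlower}
$N(\Delta,2d)\ge\lfloor\frac32\Delta\tau_d\rfloor+1$.
\end{prop}

\begin{proof}
For even $s\ge2$, construct $F(d,s)$ from three {\em hubs} $u,v,w$ by joining each pair with $s/2$ copies of $L(d,0)$. Then replace one copy between $u$ and $v$, and one between $u$ and $w$, with $L(d,-1)$. This planar graph has $\frac32s\tau_d+1$ vertices, and each of them is within distance $d$ of at least two hubs. So its diameter is at most $2d$. If $\Delta$ is even, take $F(d,\Delta)$.

If $\Delta$ is odd, take $F(d,\Delta-1)$ and $F(d-1,\Delta-1)$ and join corresponding hubs by edges. Here $F(0,\Delta-1)$ is one vertex that serves as all three hubs. The graph is planar because the triangular prism and $K_4$ are. Every vertex is within distance $d$ of two hubs of $F(d,\Delta-1)$. The order is $\frac32(\Delta-1)(\tau_d+\tau_{d-1})+2=\frac32\Delta\tau_d+\frac12$, as required.
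\end{proof}

\section{A bound for odd diameter}\label{sec:odd}

The partition in Lemma~\ref{lem:partition} may involve many different kernels, whereas Lemma~\ref{lem:petals} handles only a bounded number. The following decomposition bridges this gap. For a nonnegative weight $w$ on the edges of a graph, let $\Delta(w)$ be the largest total weight at a vertex.

\begin{lemma}[\cite{CJKP22}]\label{lem:CJKP}
Any nonnegative weight $w$ on the edges of a graph is a sum of nonnegative weights $w_1,\dots,w_p$ with $\sum_i\Delta(w_i)=\Delta(w)$, each of the following form. The support of $w_i$ is a vertex-disjoint union of odd cycles and isolated edges, and $w_i$ equals $\frac12\Delta(w_i)$ on the edges of the cycles and $\Delta(w_i)$ on the isolated edges.
\end{lemma}

Let $\sigma(\G)$ be the largest weight of a frame in a graph of $\G$. This is finite: a frame of weight $W$ has at least $\frac23W$ disjoint elements, these form a clique minor, and $K_{t+3}\notin\G$. Theorem~\ref{thm:odd} follows from Proposition~\ref{prop:oddlower} and the next result.

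\begin{thm}\label{thm:general}
There exists $C=C(\G)$ such that any $G\in\G$ of maximum degree at most $\Delta$ and diameter at most $2d+1$ has at most $(\sigma(\G)\Delta+C)(\Delta-1)^{d-1}$ vertices.
\end{thm}

\begin{proof}
Let $s_0=3(t+2)$ and $m=11\rho s_0^2$. Apply Lemma~\ref{lem:partition}, and let $X$ be the union of the resulting sunflowers. It suffices to prove that
\begin{equation}\label{eq:goal}
|X|\le\sigma(\G)\Delta(\Delta-1)^{d-1}.
\end{equation}
Any two balls of radius $d$ in $G$ touch. Hence no kernel is empty, for otherwise the $m$ petals of its sunflower would form a $K_m$ minor.

\setcounter{claim}{0}
\begin{claim}\label{clm:minor}
Let $A_1,\dots,A_s$ be distinct kernels, where $s\le s_0$. Then $G$ has a minor on the vertex set $A_1\cup\dots\cup A_s$ in which every $A_i$ of size two is an edge and every two of the $A_i$ touch.
\end{claim}

\begin{proof}
Choose one sunflower for each $A_i$, and let $P_1,\dots,P_s$ be the petals given by Lemma~\ref{lem:petals}. Contract each $P_i$ into one vertex of $A_i$, and delete all remaining vertices outside the $s$ kernels. Every vertex of $A_i$ has a neighbour in $P_i$, so $A_i$ becomes an edge if it has size two. If $A_i\cap A_j=\emptyset$, then $P_i\cup A_i$ and $P_j\cup A_j$ are disjoint balls of radius $d$. They are therefore joined by an edge of $G$, which becomes an edge between $A_i$ and $A_j$.
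\end{proof}

Define an auxiliary graph $J$ with one edge for each kernel. The kernel $\{u,v\}$ gives the edge $uv$, and the kernel $\{u\}$ gives a pendant edge from $u$ to a new vertex. Let $w(e)$ be the number of vertices of $X$ whose sunflower has the kernel corresponding to $e$. The total weight is $|X|$. A vertex counted at $u\in V(G)$ is at distance exactly $d$ from $u$, so
\begin{equation}\label{eq:load}
\Delta(w)\le\Delta(\Delta-1)^{d-1}.
\end{equation}

\begin{claim}\label{clm:frame}
If a subgraph of $J$ is a vertex-disjoint union of $a$ isolated edges and of odd cycles of total length $\ell$, then $a+\ell/2\le\sigma(\G)$.
\end{claim}

\begin{proof}
A matching of size $t+3$ in $J$ would give $t+3$ disjoint kernels, and hence a $K_{t+3}$ minor by Claim~\ref{clm:minor}. So $J$ has matching number at most $t+2$, and the subgraph has at most $3(t+2)=s_0$ edges. Apply Claim~\ref{clm:minor} to the corresponding kernels. The cycles contain no pendant edges, so they are cycles of the resulting minor. Each isolated edge corresponds to a vertex or an edge of the minor, and in the latter case we contract it. This gives a frame of weight $a+\ell/2$ in a graph of $\G$.
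\end{proof}

Now decompose $w$ by Lemma~\ref{lem:CJKP}. By Claim~\ref{clm:frame}, each $w_i$ has total weight at most $\sigma(\G)\Delta(w_i)$. Summing over $i$ gives $|X|\le\sigma(\G)\Delta(w)$, and~\eqref{eq:goal} follows from~\eqref{eq:load}.
\end{proof}

\section{Frames in surfaces}\label{sec:frames}

The vertices of a clique form a frame, so $\sigma(\Sigma)\ge h(\Sigma)$. Sometimes one can gain another half.

\begin{prop}\label{prop:split}
If $k\ge3$ and $K_{k+1}$ minus an edge embeds in $\Sigma$, then $\sigma(\Sigma)\ge k+\frac12$.
\end{prop}

\begin{proof}
Let $xy$ be the missing edge and let $u$ be another vertex. Cut along the path $xuy$ and insert a disc, so that $u$ splits into $u_1$ and $u_2$, and draw the edge $u_1u_2$ in the disc. The $k-1$ vertices outside the triangle $xu_1u_2$ form a clique, and each has two neighbours in this triangle. Together with the triangle they form a frame of weight $k-1+\frac32$.
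\end{proof}

\noindent
Taking $k=4$ shows that $\sigma\ge\frac92$ for the sphere.

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Only the upper bounds remain. Let $H$ embed in $\Sigma$ and have a frame of weight $W$ that covers all its vertices. Suppose the frame has $a$ single vertices and cycles $C_1,\dots,C_c$ of lengths $\ell_1\le\dots\le\ell_c$, where $\ell_i=2j_i+1$. Put $\nu=a+\sum_ij_i$, so that $W=\nu+c/2$. We may assume that $W\ge3$.

For $z\in V(C_i)$, let $M_z$ be the perfect matching of the path $C_i-z$. Choose $z_i\in V(C_i)$ uniformly and independently for each $i$. Call the single vertices and the edges of $M_{z_1},\dots,M_{z_c}$ {\em blocks}, and let $H^*$ be the simple graph obtained by contracting each block. It has $\nu+c$ vertices, and the $\nu$ blocks form a clique in it. We estimate the expected number of its other edges.

\setcounter{claim}{0}
\begin{claim}\label{clm:outside}
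The expected number of blocks outside $C_i$ adjacent to $z_i$ is at least $(\nu-j_i)(\frac12+\frac1{2\ell_i})$. For $i<k$, the vertices $z_i$ and $z_k$ are adjacent with probability at least $\frac14+\frac1{4\ell_i}$.
\end{claim}

\begin{proof}
An element outside $C_i$ touches every edge of $C_i$, so it has at least $(\ell_i+1)/2$ neighbours on $C_i$. This gives the first statement, as the blocks outside $C_i$ are independent of $z_i$. Summing over the edges of $C_k$ shows that at least $\ell_k(\ell_i+1)/4$ edges join $C_i$ and $C_k$, which gives the second.
\end{proof}

\begin{claim}\label{clm:inside}
The expected number of blocks of $C_i$ adjacent to $z_i$ is at least $(j_i+1)/2$.
\end{claim}

\begin{proof}
We drop the index $i$. The claim is clear if $j=1$, so let $j\ge2$. Consider the pairs $(z,e)$ such that $z\in V(C)$, $e$ is an edge of $C-z$, and $z$ is adjacent in $H$ to an end of $e$. Let $P$ and $U$ count those with $e\in M_z$ and $e\notin M_z$, respectively. Let $T$ count those for which $e\in M_z$ and $z$ is adjacent to both ends of $e$. We must show that $P\ge\ell(j+1)/2$.

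The degrees in $H[V(C)]$ sum to $P+T$. The two ends of the path $C-z$ are neighbours of $z$ and lie on none of its edges outside $M_z$, while every other vertex lies on exactly one such edge. Hence
\begin{equation}\label{eq:U}
U\le P+T-2\ell.
\end{equation}

For an edge $f$ of $C$, let $N_f$ be the set of vertices of the path $C-V(f)$ that have a neighbour in $f$. Then $\sum_f|N_f|=P+U$. The set $N_f$ contains both ends of this path and meets each of its $2j-2$ edges. Counting incidences gives $|N_f|=j+\delta_f/2$, where $\delta_f$ is the number of edges of the path with both ends in $N_f$.

A pair $(z,e)$ counted by $T$ contributes $e$ to $\delta_f$ for each edge $f$ of $C$ that contains $z$ and is disjoint from $e$. There are two such $f$, unless $e$ is one of the two end edges of $C-z$, in which case there is one. No contribution is repeated, since $M_z\cap M_{z'}=\emptyset$ when $zz'$ is an edge of $C$. So $\sum_f\delta_f\ge2T-2\ell$, and therefore $P+U\ge\ell j+T-\ell$. Combined with~\eqref{eq:U}, this yields $2P\ge\ell(j+1)$.
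\end{proof}

Since $\nu-j_i=a+\sum_{k\ne i}(\ell_k-1)/2$, the two claims give
\[
\mathbb{E}|E(H^*)|\ge\binom\nu2+\frac{c(\nu+1)}2+\sum_i\frac a{2\ell_i}+\frac14\sum_{i<k}\left(1+\frac{\ell_k}{\ell_i}+\frac{\ell_i-1}{\ell_k}\right).
\]
Each bracket in the last sum is at least $3-1/\ell_k\ge\frac83$. By Euler's formula, $|E(H^*)|\le3(\nu+c)-6+3g$. Thus
\[
\binom\nu2+\frac{c(\nu+1)}2+\frac{c(c-1)}3\le3(\nu+c)-6+3g.
\]
Substituting $\nu=W-c/2$ and using that $c$ is an integer, we obtain
\[
\left(W-\frac72\right)^2\le6g+\frac14+\frac{c(26-5c)}{12}\le6g+3.
\]
Equality throughout would require $c=3$, $a=0$ and $\ell_1=\ell_2=\ell_3=3$. But then $W=\frac92$ and the left side is $1$. This proves the general upper bound.

Now let $\Sigma$ be the sphere. We have shown that $W\le5$, so suppose for a contradiction that $W=5$. As $c\le\nu\le4$, this forces $\nu=4$ and $c=2$. Then $H^*$ has at most $12$ edges, so at most $6$ of them meet $\{z_1,z_2\}$.

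Let $\beta_i$ be the expected number of blocks adjacent to $z_i$. The vertex $z_i$ is always adjacent to at least $\min\{j_i,2\}$ blocks of $C_i$. So Claim~\ref{clm:outside} gives $\beta_i\ge1+3\cdot\frac23=3$ if $j_i=1$, and $\beta_i\ge2+2\cdot\frac35>3$ if $j_i=2$.

Suppose that $j_i=3$, and write $C_i=v_0\dots v_6$ with indices modulo $7$. For each $r$, the edges $v_{r-1}v_r$ and $v_{r+2}v_{r+3}$ touch. If no chord joins two vertices at distance three on $C_i$, it follows that all the chords $v_rv_{r+2}$ are present. Contracting $v_0v_2$ and $v_1v_3$ then gives $K_5$, which is impossible. So there is such a chord, and if $z_i$ is one of its ends then $z_i$ is adjacent to all three blocks of $C_i$. Hence $\beta_i\ge2+\frac27+\frac47=\frac{20}7$.

Finally, $j_1+j_2\le4$, so at most one of the two cycles has length seven. The expected number of edges meeting $\{z_1,z_2\}$ is therefore at least $\beta_1+\beta_2+\frac14\ge3+\frac{20}7+\frac14>6$, a contradiction.
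\end{proof}

\section{Graphs of even diameter}\label{sec:even}

In even diameter the kernels must intersect, and this leaves so little freedom that we can account for every vertex. Theorem~\ref{thm:even} follows from Proposition~\ref{prop:evenlower} and the next result.

\begin{thm}\label{thm:evengeneral}
There exists $\Delta_0=\Delta_0(\G)$ such that, for $\Delta\ge\Delta_0$, any $G\in\G$ of maximum degree at most $\Delta$ and diameter at most $2d$ has at most $\lfloor\frac32\Delta\tau_d\rfloor+1$ vertices.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:partition} with $m=\max\{t,44\rho\}$, and let $\Delta_0=2C$. Any two balls of radius $d$ in $G$ intersect. So the kernels are nonempty, and by Lemma~\ref{lem:petals} with $s=2$ they intersect pairwise. If some vertex lies in every kernel, then
\[
|V(G)|\le(\Delta+C)(\Delta-1)^{d-1}\le\tfrac32\Delta\tau_d.
\]
Otherwise the kernels are exactly the three pairs in some set $\{u,v,w\}$.

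\setcounter{claim}{0}
\begin{claim}\label{clm:two}
Every vertex lies in at least two of $B_d(u)$, $B_d(v)$ and $B_d(w)$.
\end{claim}

\begin{proof}
Suppose that $y\notin B_d(u)\cup B_d(v)$. Let $Z$ be one of our sunflowers with kernel $\{u,v\}$, and note that $y\notin Z$. For $x\in Z$, define
\[
R_x=\{p\in B_{d-1}(x):\dist(x,p)<\dist(y,p)\}.
\]
This set contains $x$, and it contains every shortest path from $x$ to any of its vertices, so it is connected. The sets $R_x$ are pairwise disjoint and avoid $u$ and $v$. A neighbour of $u$ in $B_{d-1}(x)$ is at distance at least $d$ from $y$, so it lies in $R_x$. Thus $R_x$ contains a neighbour of $u$, and likewise a neighbour of $v$.

For each $x\in Z$ fix a shortest $x$--$y$ path, and let $Q_x$ consist of those of its vertices $p$ with $\dist(y,p)\le\dist(x,p)$. The path has length at most $2d$, so $Q_x\subseteq B_d(y)$ and the rest of the path lies in $R_x$. Hence $Q=\bigcup_{x\in Z}Q_x$ is connected, avoids $u$ and $v$, and touches every $R_x$.

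Moreover, $Q$ is disjoint from all the sets $R_x$. Indeed, let $p\in Q_x$. Then $p\notin R_x$ by definition, and for $x'\in Z\setminus\{x\}$ we have
\[
\dist(x',p)\ge2d-\dist(x,p)\ge\dist(y,p),
\]
so $p\notin R_{x'}$. Therefore $\{u\}$, $\{v\}$, $Q$ and the sets $R_x$ form a $K_{3,m}$ minor, a contradiction.
\end{proof}

By Claim~\ref{clm:two}, each of $u,v,w$ is within distance $d$ of another of them. So one of them is within distance $d$ of both others, and lies in all three balls. It follows that $2|V(G)|+1\le3(1+\Delta\tau_d)$, which is the required bound.
\end{proof}

For odd diameter, we have not determined the term of order $(\Delta-1)^{d-1}$, even in the plane. There is also the question of which of the three values allowed by Theorem~\ref{thm:sigma} is taken by $\sigma(\Sigma)$. The torus and the sphere show that two of them occur, and we expect that the third does not.

\begin{conjecture}
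For any surface $\Sigma$, we have $\sigma(\Sigma)\le h(\Sigma)+\frac12$.
\end{conjecture}

\end{document}
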